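# The induced saturation number of the poset $\mathcal N$ is $2n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal N$ be the four-element poset whose only strict relations are $a<c$, $b<c$ and $b<d$. We prove that every maximal family of subsets of $[n]$ with no induced copy of $\mathcal N$ has at least $2n$ members. Hence $\operatorname{sat}^*(n,\mathcal N)=2n$ for every $n\ge1$. This proves a conjecture of Ivan and Wang, who obtained the lower bound $(n+6)/4$.

## 1. Introduction

A family $\mathcal F\subseteq 2^{[n]}$, ordered by inclusion, is *$\mathcal N$-saturated* if it contains no induced copy of $\mathcal N$, but adding any other subset of $[n]$ creates one. The least size of such a family is denoted by $\operatorname{sat}^*(n,\mathcal N)$.

Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan [1] introduced induced saturation numbers and proved $\log_2 n\le \operatorname{sat}^*(n,\mathcal N)\le 2n$. Ivan [3] raised the lower bound to $\sqrt n$, and Freschi, Piga, Sharifzadeh and Treglown [2] raised it to $2\sqrt n$ for large $n$. The best previous lower bound that we know of is due to Ivan and Wang [6]:
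$$\operatorname{sat}^*(n,\mathcal N)\ge \frac{n+6}{4}.$$
They conjectured that the true value is $2n$. Since then, Ivan and Jaffe have determined the saturation number of the diamond [4], and have shown that every poset on at most four points has bounded or linear saturation number [5].

We prove the conjecture of Ivan and Wang.

**Theorem.** *For every $n\ge1$, $\operatorname{sat}^*(n,\mathcal N)=2n$.*

The new part is the lower bound. In particular, $\mathcal N$ satisfies the conjecture of Keszegh, Lemons, Martin, Pálvölgyi and Patkós [7] that an unbounded induced saturation number is at least $n+1$.

The proof is self-contained, but it builds on ideas from [6]. We split $\mathcal F\setminus\{\emptyset,[n]\}$ into components, find in each component a set comparable to all its members, and change that set in one coordinate. Counting pairs of sets whose difference is a single coordinate also appears in [2, 3, 8].

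The main new tool is an inductive bound on the size of a component (Lemma 3). It quickly settles the case of two components (Section 3). With more components, it remains to count the coordinates that vary in only one of them (Sections 4 and 5).

**Conventions.** Elements of the ground set are called *coordinates*. Graph terminology for a family refers to its comparability graph. The inclusions along an induced path must alternate, so an induced copy of $\mathcal N$ is the same thing as an induced path on four vertices. A set comparable to all the others lies on no such path. Taking complements preserves the comparability graph, and "dually" refers to this symmetry.

**The upper bound** (from [1]). Take $\emptyset$, all singletons, and all initial segments $[j]$. These are $2n$ sets. Any two are nested or disjoint, so the family is $\mathcal N$-free. If $S$ is any other set, let $b=\max S$ and $a\in S\setminus\{b\}$. Then $[b-1],\{a\},S,\{b\}$ is an induced path. So the family is saturated.

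## 2. Locally saturated families

For a nonempty finite family $G$ of finite sets, put
$$I_G=\bigcap_{X\in G}X,\qquad J_G=\bigcup_{X\in G}X,\qquad D_G=J_G\setminus I_G,\qquad e(G)=|G|-|D_G|.$$
Thus $D_G$ is the set of coordinates that vary in $G$.

Call $G$ *locally saturated* if it is $\mathcal N$-free, and $G\cup\{S\}$ contains $\mathcal N$ whenever $S\notin G$ and $X\subseteq S\subseteq Y$ for some $X,Y\in G$. A *pivot* of $G$ is a member comparable to all members. Given a pivot $Z$, write
$$G^+=\{X\in G:X\supseteq Z\},\qquad G^-=\{X\in G:X\subseteq Z\}.$$
These families share only $Z$, and $D_G$ is the disjoint union of $D_{G^+}$ and $D_{G^-}$. Hence
$$e(G)=e(G^+)+e(G^-)-1. \tag{1}$$

A *module* of a graph is a vertex set such that each outside vertex is adjacent to all of it or to none of it. We use the following standard fact.

**(M)** *Let $G$ be $\mathcal N$-free, let $\emptyset\ne K\subseteq G$, and let $S\notin G$. If $K\cup\{S\}$ is a module of $G\cup\{S\}$, and $G\cup\{S\}$ contains $\mathcal N$, then $K\cup\{S\}$ contains $\mathcal N$.*

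Indeed, an induced four-vertex path in $G\cup\{S\}$ must use $S$. It must also meet $K$, since otherwise we could replace $S$ by any member of $K$. A four-vertex path has no module of size two or three, so the path lies inside $K\cup\{S\}$.

**Lemma 1.** *A connected locally saturated family $G$ has a pivot. For any pivot, $G^+$ and $G^-$ are connected and locally saturated.*

*Proof.* Since $G$ has no induced four-vertex path, its diameter is at most two. Hence every minimal member is contained in every maximal member. So the family $\mathcal U$ of members that contain all minimal members is nonempty.

Let $X\in G\setminus\mathcal U$ and $Y\in\mathcal U$. Choose minimal members $X_1\subseteq X$ and $X_2\not\subseteq X$. If $X\not\subseteq Y$, then $X,X_1,Y,X_2$ is an induced path. Thus $X\subseteq Y$. It follows that $\bigcap\mathcal U$ is comparable to every member of $G$. It also lies between two members, so it belongs to $G$ and is a pivot.

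For any pivot, $G^+$ is connected. If $S\notin G^+$ lies between two members of $G^+$, then $S\notin G$ and $G^+\cup\{S\}$ is a module of $G\cup\{S\}$. So (M) shows that $G^+$ is locally saturated. The argument for $G^-$ is dual. ∎

**Lemma 2.** *Let $G$ be locally saturated with $\emptyset\in G$. Form $G^\circ$ by deleting $\emptyset$ and, optionally, the greatest member of $G$ if there is one.*

*(a) Every component of $G^\circ$ is locally saturated.*

*(b) Let $S$ be a subset of a member of $G$, and suppose that $S$ is not one of the deleted sets. Then either $S$ contains a member of $G^\circ$, or $S$ is contained in a member of a component $K$ of $G^\circ$ with $S\cap D_K\neq\emptyset$.*

*Proof.* (a) A set lying between two members of a component is comparable to the deleted sets and incomparable to all members of the other components. Apply (M).

(b) Suppose that $S$ contains no member of $G^\circ$. Then $S\notin G$, so $S$ lies on an induced four-vertex path in $G\cup\{S\}$. This path avoids the deleted sets. It contains an induced subpath $S,X,Y$, where $X$ and $Y$ lie in one component $K$. We have $S\subseteq X$ and $S\not\subseteq Y$, so $S$ meets $X\setminus Y\subseteq D_K$. ∎

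**Lemma 3.** *Let $G$ be connected and locally saturated.*

*(a) $e(G)\ge1$.*

*(b) Let $Y$ be a set contained in no member of $G$. If $Q_1,\dots,Q_r\in G$ and the sets $Y\setminus Q_s$ are pairwise disjoint, then $e(G)\ge r-1$.*

*Proof.* We begin with a count for the case in which $G$ has a least member. Deleting the coordinates of that member from all sets, including $Y$, we may assume that it is $\emptyset$. In this proof, "component" means a component of $G\setminus\{\emptyset\}$.

Suppose that $i\in D_G$ lies in $D_K$ for no component $K$. By Lemma 2(b), $\{i\}$ is a member of some component $K$. Then $I_K=\{i\}$, and no member of another component contains $i$. Call $i$ the *root* of $K$. Put $\rho(K)=1$ if $K$ has a root, and $\rho(K)=0$ otherwise.

Let $W$ be the set of coordinates that lie in $D_K$ for at least two components $K$. Then $\sum_K(|D_K|+\rho(K))\ge |D_G|+|W|$. Since $|G|=1+\sum_K|K|$, we obtain
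$$e(G)\ge 1+|W|+\sum_K\bigl(e(K)-\rho(K)\bigr). \tag{2}$$

(a) Use induction on $|G|$. If $G$ has a least member, apply (2) and Lemma 2(a). The case of a greatest member is dual. Otherwise, for any pivot, both $G^+$ and $G^-$ are smaller than $G$, and we apply (1).

(b) Again use induction on $|G|$. If $G$ has no least member, take a pivot $Z$ and apply the induction hypothesis to $G^+$ and its members $Q_s\cup Z$. This suffices, since $e(G)\ge e(G^+)$ by (1) and (a). So we may assume that we are in the setting of (2).

The sets $T_s=Y\setminus Q_s$ are nonempty and pairwise disjoint. Discard the indices $s$ for which $T_s$ meets $W$. There are at most $|W|$ of these. If $r'$ indices remain, then by (2) it is enough to prove
$$\sum_K\bigl(e(K)-\rho(K)\bigr)\ge r'-2. \tag{3}$$
Every summand is nonnegative, so assume $r'\ge3$. For $s\ne t$ we have $T_s\subseteq Q_t$. In particular, each $Q_t$ is nonempty and so lies in a component.

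Let $r_K$ be the number of remaining indices $s$ with $Q_s\in K$, and let $T_K$ be the union of the corresponding sets $T_s$. Call $K$ *active* if $r_K\ge1$. By induction, $e(K)\ge r_K-1$.

If $r_K\ge2$, then $T_K\subseteq D_K$. Any other active component $L$ has a member containing $T_K$, and $T_K\cap D_L=\emptyset$ because $T_K$ avoids $W$. As $|T_K|\ge2$, we conclude that
$$r_K\ge2,\quad L\ne K\text{ active}\qquad\Longrightarrow\qquad T_K\subseteq I_L\ \text{ and }\ \rho(L)=0. \tag{4}$$

If only one component $K$ is active, then $e(K)-\rho(K)\ge r'-2$, which gives (3).

Suppose that exactly two components $K,L$ are active. Then $e(K)-\rho(L)\ge r_K-1$: use (a) if $r_K=1$, and (4) if $r_K\ge2$. Adding the symmetric inequality gives (3).

Finally, suppose that at least three components are active. We claim that $e(K)\ge r_K$ for every active $K$. By (a) we may assume $r_K\ge2$. By (4), $T_K$ is contained in members of two different components, so it contains no nonempty member of $G$. Moreover, $K$ is the only component in which a coordinate of $T_K$ varies. Lemma 2(b) therefore gives $Q\in K$ with $T_K\subseteq Q$. Now $Y\setminus Q$ is disjoint from $T_K$. The induction hypothesis, applied to $r_K+1$ members of $K$, proves the claim.

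Also, at most one active component has a root. For suppose that $K$ and $L$ both do, and take $i\in T_M$ for a third active component $M$. Then $i$ occurs in members of both $K$ and $L$, so it is the root of neither. Hence $i\in D_K\cap D_L\subseteq W$, a contradiction. So in this case the sum in (3) is at least $r'-1$. ∎

## 3. The components of a saturated family

The theorem is trivial for $n=1$. From now on, $n\ge2$ and $\mathcal F\subseteq2^{[n]}$ is $\mathcal N$-saturated. Then $\emptyset,[n]\in\mathcal F$, and $\mathcal F^\circ=\mathcal F\setminus\{\emptyset,[n]\}$ is nonempty. "Component" now means a component of $\mathcal F^\circ$. Lemma 2(b) gives the following test.

**(T)** *If $\emptyset\ne S\subsetneq[n]$, then either $S$ contains a member of $\mathcal F^\circ$, or $S$ is contained in a member of a component $K$ with $S\cap D_K\ne\emptyset$.*

Choose an arbitrary pivot $Z_K$ in each component $K$, and write $e^\pm(K)=e(K^\pm)$. By (1) and Lemma 3(a),
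$$1\le e^\pm(K)\le e(K),\qquad e^+(K)+e^-(K)=e(K)+1. \tag{5}$$

The set $[n]\setminus Z_K$ is incomparable to every member of $K$. So (T) shows that there are at least two components.

For distinct components $K$ and $H$, define
$$\begin{aligned}
\operatorname{Up}(K,H)&=\{i: R\setminus Z_H=\{i\}\text{ for some }R\in K\},\\
\operatorname{Dn}(K,H)&=\{i: Z_H\setminus Q=\{i\}\text{ for some }Q\in K\}.
\end{aligned}$$
We say that $K$ *supplies* these coordinates to $H$, *upwards* and *downwards* respectively. We may always take $Q\in K^+$, because $Q\cup Z_K$ is a member of $K$ and so cannot contain $Z_H$. Dually, we may take $R\in K^-$.

**Lemma 4.** *For every component $H$,*
$$\bigcup_{K\ne H}\operatorname{Up}(K,H)=[n]\setminus J_H,\qquad \bigcup_{K\ne H}\operatorname{Dn}(K,H)=I_H.$$

*Proof.* By duality it is enough to prove the first equality. Suppose that $R\setminus Z_H=\{i\}$ with $R$ in another component. A member of $H$ containing $i$ would contain $Z_H\cup\{i\}\supseteq R$, which is impossible. So $i\notin J_H$.

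Conversely, let $i\notin J_H$ and $S=Z_H\cup\{i\}$. It suffices to show that $S$ contains a member of another component. Suppose not. Then $S\notin\mathcal F$, and $S$ is incomparable to all members of other components. Hence $H^+\cup\{S\}$ is a module of $\mathcal F\cup\{S\}$, and by (M) it contains an induced four-vertex path through $S$. But in $H^+\cup\{S\}$ the only neighbour of $S$ is $Z_H$, which is adjacent to all other vertices. This is a contradiction. ∎

Call a coordinate *private* if it lies in $D_K$ for exactly one component $K$. Let $\Pi$ be the set of private coordinates, and put $P_K=\Pi\cap D_K$. The sets $P_K$ are disjoint and cover $\Pi$.

**Lemma 5.** *Let $K\ne H$ be components.*

*(a) $|\operatorname{Dn}(K,H)|\le e^+(K)+1$ and $|\operatorname{Up}(K,H)|\le e^-(K)+1$.*

*(b) If $B\subseteq\Pi\cap\operatorname{Dn}(K,H)$, then $|B|\le e^+(K)$ unless $B=I_H\subseteq P_K$ and $I_H\in H$.*

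*(c) If $B\subseteq\Pi\cap\operatorname{Up}(K,H)$, then $|B|\le e^-(K)$ unless $B=[n]\setminus J_H\subseteq P_K$ and $J_H\in H$.*

*Proof.* For each $i\in\operatorname{Dn}(K,H)$, choose $Q_i\in K^+$ with $Z_H\setminus Q_i=\{i\}$. Lemma 3(b), applied to $K^+$ with $Y=Z_H$, gives the first bound in (a).

For (b) we may assume $|B|\ge2$. The sets $Q_i$ then show that $B\subseteq D_K$, so $B\subseteq P_K$. Also $B\subseteq I_H$ by Lemma 4. Apply (T) to $B$. If $B$ contains some $X\in\mathcal F^\circ$, then $X\subseteq I_H$, so $X\in H$ and $X=B=I_H$. This is the stated exception. Otherwise $B\subseteq Q$ for some $Q\in K$, and we may take $Q\in K^+$. Lemma 3(b), applied to $Q$ and the sets $Q_i$ with $i\in B$, gives $e^+(K)\ge|B|$.

The remaining statements are dual. ∎

**Proposition 6.** *If there are exactly two components, then $|\mathcal F|\ge2n$.*

*Proof.* Call them $H$ and $K$. We claim that
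$$|\operatorname{Up}(K,H)|+|\operatorname{Dn}(H,K)|\le e^-(K)+e^+(H). \tag{6}$$
If either set on the left is empty, this follows from Lemma 5(a) and (5).

Otherwise take any $i\in\operatorname{Up}(K,H)$ and $j\in\operatorname{Dn}(H,K)$, and let $R\in K$ satisfy $R\setminus Z_H=\{i\}$. By Lemma 4, $j\in I_K\subseteq R$. Some member of $H^+$ omits $j$, so $j\notin Z_H$. Thus $j=i$. Both sets are therefore the same singleton, and (6) follows from (5).

Add (6) to the same inequality with $H$ and $K$ exchanged. By Lemma 4 and (5),
$$(n-|D_H|)+(n-|D_K|)\le e(H)+e(K)+2.$$
That is, $2n\le|H|+|K|+2=|\mathcal F|$. ∎

## 4. At least three components

Assume from now on that there are at least three components. In particular, $n\ge3$.

For no coordinate $i$ are both $\{i\}$ and $[n]\setminus\{i\}$ in $\mathcal F$: every set is comparable to one of these two, so there would be at most two components. By (T) and its dual, every coordinate therefore lies in some $D_K$. Writing $E=\sum_K e(K)$, we get
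$$|\mathcal F|=2+E+\sum_K|D_K|\ge 2+E+2n-|\Pi|.$$
So it suffices to prove $|\Pi|\le E+2$. **For the rest of the paper we suppose, for a contradiction, that**
$$|\Pi|\ge E+3. \tag{7}$$

Call a component $K$ an *owner* if $P_K\ne\emptyset$, and *free* otherwise. All members of a free component have the same intersection with $\Pi$.

### Assignments

Fix a component $H$ and a set $T\subseteq\Pi\setminus P_H$. Since $T\cap D_H=\emptyset$, Lemma 4 lets us assign each coordinate of $T$ to a component that supplies it to $H$. We call this an *assignment of $T$ for $H$*.

A component is *two-way* if it receives both a coordinate of $I_H$ and a coordinate of $[n]\setminus J_H$. Let $t$ be the number of two-way components. Clearly $t\le|I_H|$.

Put $\varepsilon_\downarrow=1$ if $I_H$ is nonempty, is contained in some $P_K$, and is assigned entirely to $K$. Otherwise put $\varepsilon_\downarrow=0$. Define $\varepsilon_\uparrow$ in the same way, with $[n]\setminus J_H$ in place of $I_H$.

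Let $\mathcal K$ be the set of components that receive a coordinate, so $H\notin\mathcal K$. Lemma 5(b),(c) and (5) give
$$|T|\le\sum_{K\in\mathcal K}e(K)+t+\varepsilon_\downarrow+\varepsilon_\uparrow. \tag{8}$$
If either $\varepsilon$ equals $1$, then $t\le1$. Consequently
$$|T|\le\sum_{K\in\mathcal K}e(K)+\max\{t,3\}. \tag{9}$$

For any assignment of the whole of $\Pi\setminus P_H$, inequalities (7) and (8) give
$$|P_H|\ge e(H)+3-t-\varepsilon_\downarrow-\varepsilon_\uparrow. \tag{10}$$
Similarly, (7), (9) and $e(H)\ge1$ give:
$$\text{if $H$ is free, every assignment of $\Pi$ for $H$ has $t\ge4$; in particular }|I_H|\ge4. \tag{11}$$

**Lemma 7.** *There are at least three owners.*

*Proof.* Suppose that there are at most two. Then there is a free component. For each free component $H$, put $\tau(H)=Z_H\cap\Pi$.

A *fan* at a free component $H$ is a possibly empty collection of free components $K_1,\dots,K_r$ with
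$$\tau(K_s)\setminus\tau(H)=\{i_s\},\qquad \tau(H)\setminus\tau(K_s)=\{j_s\},$$
where the $2r$ coordinates $i_s,j_s$ are all distinct. In any assignment for a free component $H$, the free two-way components form a fan at $H$.

Choose a free $H$ and a fan $K_1,\dots,K_r$ at $H$ with $r$ as large as possible. Since there are at most two owners, (11) gives $r\ge2$.

Take an assignment of $T=\Pi\setminus\{i_1,j_1\}$ for $K_1$. The only private coordinates that $H$ can supply to $K_1$ are $i_1$ and $j_1$. For $s\ge2$ we have
$$\tau(K_s)\setminus\tau(K_1)=\{i_s,j_1\},\qquad \tau(K_1)\setminus\tau(K_s)=\{i_1,j_s\},$$
so $K_s$ supplies no private coordinate to $K_1$. Thus none of the $r+1$ components $H,K_1,\dots,K_r$ receives a coordinate.

The free two-way components, together with $H$, form a fan at $K_1$. By maximality there are at most $r-1$ free two-way components, and so $t\le r+1$. Now (9) gives
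$$|\Pi|-2\le E-(r+1)+\max\{r+1,3\}=E,$$
contradicting (7). ∎

## 5. At least three owners

We first show that the owners meet one another's private coordinates in a rigid pattern. We then use this pattern to contradict (7).

### 5.1 Singletons and pairs

If a component $A$ has a singleton $\{x\}$ as a member, then $x$ occurs in no member of another component. As $x$ varies in some component, we get $x\in P_A$ and $I_A=\emptyset$. Dually, if the *co-singleton* $[n]\setminus\{y\}$ belongs to $A$, then $y\in P_A$ and $J_A=[n]$.

The family $\mathcal F$ cannot contain both a singleton $\{x\}$ and a co-singleton $[n]\setminus\{y\}$. We have already excluded $x=y$. If $x\ne y$, both sets lie in one component $A$. Then $D_A=[n]$, so no other component is an owner, contrary to Lemma 7.

For each component $K$, put
$$O_K=\{i\in P_K:\ \{i\}\notin\mathcal F\text{ and }[n]\setminus\{i\}\notin\mathcal F\}.$$

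**Lemma 8.** *Suppose that the component $A$ contains a singleton, and let $\Sigma_A=\{x:\{x\}\in A\}$. Then $|\Sigma_A|\le e^-(A)$ and $|O_A|\ge3$. Dually, $|O_A|\ge3$ if $A$ contains a co-singleton.*

*Proof.* Let $H$ be another component. Then $\Sigma_A\subseteq\Pi\cap\operatorname{Up}(A,H)$. The set $[n]\setminus\Sigma_A$ is not a member of $H$, because it contains the members of a third component. So Lemma 5(c) gives $|\Sigma_A|\le e^-(A)$.

Take an assignment of $\Pi\setminus P_A$ for $A$. Since $I_A=\emptyset$, we have $t=\varepsilon_\downarrow=0$. The set $[n]\setminus J_A=[n]\setminus D_A$ contains the private coordinates of at least two other owners, so $\varepsilon_\uparrow=0$. By (10), $|P_A|\ge e(A)+3\ge|\Sigma_A|+3$. Finally, $O_A=P_A\setminus\Sigma_A$ because there are no co-singletons. ∎

In particular, $O_K\ne\emptyset$ for every owner $K$.

Let $p\in O_K$ and $q\in O_M$ with $K\ne M$. Since $p\notin D_M$, either $p\in I_M$ or $p\notin J_M$. The same holds for $q$ and $K$. Call $\{p,q\}$

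- a *low pair* if $p\notin J_M$ and $q\notin J_K$;
- a *high pair* if $p\in I_M$ and $q\in I_K$.

These two notions are dual.

By (T), a low pair contains a member of $\mathcal F^\circ$. That member is not a singleton, so the pair itself belongs to a component $L$, and $L\ne K,M$. As $p,q\notin D_L$, the pair equals $I_L$. Thus **every low pair is the least member of a third component.**

**Lemma 9.** *Suppose that the least member of a component $L$ is a low pair. Then $|O_L|\ge2$. If, for some choice of pivots, some assignment of $\Pi\setminus P_L$ for $L$ has $t=0$, then $|O_L|\ge3$.*

*Proof.* If $L$ contains a co-singleton, use Lemma 8. Otherwise $O_L=P_L$, since $L$ contains no singleton.

Consider an assignment of $\Pi\setminus P_L$ for $L$. The two coordinates of $I_L$ have different owners, so $\varepsilon_\downarrow=0$. We have $t\le2$, and $t\le1$ if $\varepsilon_\uparrow=1$. Hence $t+\varepsilon_\uparrow\le2$. Both statements now follow from (10). ∎

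Call a component *low* if it contains a singleton or has a low pair as its least member.

**Lemma 10.** *There is at most one low component. Hence there is at most one low pair and, dually, at most one high pair.*

*Proof.* Suppose that there are $s\ge2$ low components, and let $H,H'$ be two of them. By Lemmas 8 and 9, $|O_H|,|O_{H'}|\ge2$. The set $I_{H'}$ is empty or a low pair, so it contains at most one coordinate of $O_H$. The same holds with $H$ and $H'$ exchanged.

Every choice of $p\in O_H\setminus I_{H'}$ and $q\in O_{H'}\setminus I_H$ gives a low pair, and there is at least one such choice. The pair is the least member of a third low component. Different low pairs give different components. Hence $s\ge3$ and $\binom s2\le s$, so $s=3$.

Call the low components $L_1,L_2,L_3$. Equality holds in the count above. So there is exactly one low pair between any two of them, and it is the least member of the third. In particular $|O_{L_1}|=2$, since otherwise there would be two low pairs between $L_1$ and $L_2$.

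Write $I_{L_1}=\{p,q\}$ with $p\in O_{L_2}$ and $q\in O_{L_3}$, and choose this least member as the pivot of $L_1$. Since $p\in J_{L_2}$ and $q\notin J_{L_2}$, the component $L_2$ supplies $q$ downwards to $L_1$. It supplies nothing upwards to $L_1$, because $I_{L_2}$ is a two-element set disjoint from $\{p,q\}$. Likewise, $L_3$ supplies $p$ downwards and nothing upwards.

Any assignment of $\Pi\setminus P_{L_1}$ for $L_1$ that sends $q$ to $L_2$ and $p$ to $L_3$ therefore has $t=0$. Lemma 9 gives $|O_{L_1}|\ge3$, a contradiction. ∎

### 5.2 Ordering the owners

Call a component $K$ *large* if $|O_K|\ge2$. By Lemma 8, an owner that is not large has exactly one private coordinate. For distinct owners $K$ and $M$, write
$$K\prec M\quad\text{if}\quad O_K\subseteq I_M\ \text{ and }\ O_M\cap J_K=\emptyset.$$

**Lemma 11.** *If $K$ is large and $M$ is another owner, then exactly one of $K\prec M$ and $M\prec K$ holds. Moreover, $\prec$ linearly orders the large components.*

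*Proof.* Let $p\in O_K$ and $q\in O_M$. Suppose that $\{p,q\}$ is low, and let $L$ be the component whose least member it is. Take $x\in O_K\setminus\{p\}$. Then $x\notin I_L\cup D_L=J_L$. For every $r\in O_L$, the pair $\{r,x\}$ is not low by Lemma 10, so $r\in I_K$. Since $p\in I_L$, the pair $\{r,p\}$ is high. Lemma 9 now gives two high pairs, contrary to Lemma 10.

So $\{p,q\}$ is not low, and dually it is not high. Thus, for all $p\in O_K$ and $q\in O_M$, exactly one of $p\in I_M$ and $q\in I_K$ holds. Fixing one coordinate and varying the other proves the first statement.

For the second statement, it suffices to exclude a cycle $K_1\prec K_2\prec K_3\prec K_1$ of large components. Choose $p_s\in O_{K_s}$ and put $S=\{p_1,p_2,p_3\}$. This is a proper subset of $[n]$, and it is contained in no member of $K_1$, $K_2$ or $K_3$. By (T), it contains a member $X$ of some component $L$.

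If $L$ is one of the $K_s$, then $X\supseteq O_{K_u}$, where $K_u$ is its predecessor in the cycle. If $L$ is any other owner, then $X$ contains some $p_u$, and hence all of $O_{K_u}$ by the first statement. Both cases are impossible, since $S$ contains only one coordinate of each $O_{K_u}$. So $L$ is free and $|I_L|\le3$, contradicting (11). ∎

### 5.3 The final count

By duality we may assume that $\mathcal F$ has no co-singleton. Let $\Sigma=\{x:\{x\}\in\mathcal F\}$. If $\Sigma\ne\emptyset$, then by Lemmas 8 and 10 all the singletons lie in one large component $A$, and $|\Sigma|\le e^-(A)$. Since $I_A=\emptyset$, we then have $A\prec M$ for every other owner $M$.

Let $f$ be the number of free components. Every component $K$ has $e(K)\ge1$, and every owner that is not large has one private coordinate. So (7) implies
$$|\Sigma|+\sum_{K\text{ large}}|O_K|\ \ge\ \sum_{K\text{ large}}e(K)+f+3. \tag{12}$$
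In particular, there is a large component.

We record two facts about supplying.

**(S1)** *Let $K$ be large and let $H\ne K$ be an owner. The coordinates of $O_K$ are supplied to $H$ downwards if $K\prec H$, and upwards if $H\prec K$. They can be supplied only by $K$ or by free components.*

The direction is given by Lemma 4. By Lemma 11, each member of a third owner contains all of $O_K$ or none of it, and so does $Z_H$. As $|O_K|\ge2$, the difference of two such sets cannot be a single coordinate of $O_K$.

**(S2)** *A free component supplies to a given component at most one private coordinate in each direction.*

This holds because all its members have the same intersection with $\Pi$.

**Lemma 12.** *Neither of the following configurations occurs.*

*(i) An owner $M$, not large, such that either $K\prec M$ for all large $K$, or $M\prec K$ for all large $K$.*

*(ii) Large components $H\neq H'$ and an owner $M$ with $H\prec M\prec H'$, where $H$ is the first large component in the order $\prec$.*

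*Proof.* In each case we choose an owner $h(K)\ne K$ for every large $K$. We then assign each coordinate of $O_K$ to a component that supplies it to $h(K)$. By (S1), it goes to $K$ or to a free component.

By Lemma 5, $K$ receives at most $e^+(K)+\eta_K$ coordinates if $K\prec h(K)$, and at most $e^-(K)+\eta_K$ if $h(K)\prec K$. Here $\eta_K=1$ if $I_{h(K)}$ (in the first case) or $[n]\setminus J_{h(K)}$ (in the second) is a nonempty subset of $P_K$. Otherwise $\eta_K=0$.

If $\Sigma\ne\emptyset$, then $A\prec h(A)$, and $|\Sigma|+e^+(A)\le e(A)+1$ by (5). So, provided that each free component receives at most one coordinate in total,
$$|\Sigma|+\sum_{K\text{ large}}|O_K|\le\sum_{K\text{ large}}e(K)+f+1+\sum_{K\text{ large}}\eta_K.$$
To contradict (12), it remains to verify this proviso and the bound $\sum\eta_K\le1$.

In case (i), take $h(K)=M$ for all large $K$. All coordinates are supplied to $M$ in the same direction, so the proviso follows from (S2). Since the sets $P_K$ are disjoint, $\sum\eta_K\le1$.

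In case (ii), take $h(H)=H'$, and $h(K)=H$ for every other large $K$. Since $O_M\subseteq I_{H'}$, we have $\eta_H=0$. At most one other $\eta_K$ is nonzero, again because the sets $P_K$ are disjoint.

By (S2), the proviso can fail only if a free component $L$ supplies some $y\in O_H$ downwards to $H'$, and also some $x\in O_K$ upwards to $H$, where $K\ne H$ is large. Since $O_M\subseteq Z_{H'}\setminus\{y\}$, the first condition shows that some member of $L$ contains $O_M$. As $L$ is free, all its members do. Since $O_M\cap Z_H=\emptyset$, the second condition then forces $O_M=\{x\}$. Thus $M=K$ and $|O_K|=1$, although $K$ is large. So the proviso holds. ∎

**Completion of the proof.** If there is exactly one large component, any other owner gives configuration (i). If there are at least three, the first three in the order $\prec$ give configuration (ii). So there are exactly two large components, say $H\prec H'$.

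By Lemma 7 there is a third owner $M$. Lemmas 11 and 12 leave only the possibility
$$H\prec H'\prec M\prec H.$$
Neither large component precedes all other owners, so $\Sigma=\emptyset$. Choose $K\in\{H,H'\}$ with $|O_K|$ largest. By (12),
$$2|O_K|\ge e(H)+e(H')+f+3\ge e(K)+f+4. \tag{13}$$
In particular, $|O_K|\ge3$.

By (S1), each coordinate of $O_K$ must be supplied upwards to the predecessor of $K$ in the cycle, and downwards to its successor. These are $2|O_K|$ requirements, and each is met by $K$ or by a free component. By Lemma 5(a) and (5), $K$ meets at most $e^-(K)+e^+(K)+2=e(K)+3$ of them.

If a free component meets an upward requirement, its members contain exactly one coordinate of $O_K$. If it meets a downward requirement, they contain exactly $|O_K|-1\ge2$. It cannot do both, so by (S2) it meets at most one requirement. Hence
$$2|O_K|\le e(K)+3+f,$$
contradicting (13).

Thus (7) is false, and $|\mathcal F|\ge2n$ whenever there are at least three components. Together with Proposition 6 and the construction in Section 1, this proves that $\operatorname{sat}^*(n,\mathcal N)=2n$. ∎
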